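\documentclass{article}
\title{A shorter tale of two balloons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
  Balloons inflate at unit speed around the points of a Poisson process and burst in pairs on contact.
  Angel, Ray and Spinka proved that a given location is covered at arbitrarily late times in Euclidean space, but not in the hyperbolic plane or in a regular tree.
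  We give short proofs of these results.

  In the Euclidean case, one application of Fubini's theorem replaces both the covering lemma and the ergodic theory of the original proof.
  The other two cases follow together from an entropy inequality, which also gives the sharp constant in the hyperbolic plane.
\end{abstract}

\section{Introduction}

Let $(\Omega,\rho)$ be the Euclidean space $\R^d$, the hyperbolic plane $\HH$, or the $d$-regular real tree $\cT_d$, whose edges are segments of length one.
Let $\mu$ be its volume measure (length, for the tree), and let $\Pi\subset\Omega$ be a Poisson process of intensity $\lambda\mu$, where $\lambda>0$ is arbitrary.
In the \textbf{Poisson balloon process}, each point of $\Pi$ is the center of a \textbf{balloon}, which has radius $t$ at time $t$ until it first meets another balloon.
At that moment both of them pop.

Write $\Pi_t$ for the set of centers whose balloons have not popped by time $t$.
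The process is \textbf{recurrent} if almost surely every $y\in\Omega$ satisfies $\rho(y,\Pi_t)\le t$ at arbitrarily large times, and \textbf{transient} if almost surely no $y$ does.
Choose an origin $o$ and put
\[ |x|:=\rho(o,x), \qquad R_t:=\rho(o,\Pi_t). \]
Since $\rho(y,\Pi_t)$ differs from $R_t$ by at most $|y|$, recurrence follows from $\liminf R_t/t<1$, transience follows from $\liminf R_t/t>1$, and the choice of $o$ does not affect the statements below.

The main purpose of this note is to give a simple proof of the following theorem of Angel, Ray and Spinka \cite[Theorem 1]{ARS}.

\begin{thm}\label{thm:flat}
  Let $\Omega=\R^d$ with $d\ge1$. Then
  \[ \liminf_{t\to\infty}\frac{R_t}{t}=0 \quad\text{almost surely}, \]
  and in particular the process is recurrent.
\end{thm}

We also give a single short proof of its two companions \cite[Theorems 2 and 3]{ARS}.

\begin{thm}\label{thm:curved}
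  Let $\Omega=\HH$, with any constant negative curvature, or $\Omega=\cT_d$ with $d\ge3$.
  Then almost surely
  \[ R_t\ge 2t-O(\log t) \qquad\text{and}\qquad \liminf_{t\to\infty}\frac{R_t}{t}=2, \]
  and in particular the process is transient.
\end{thm}

For $\HH$ this is stronger than the result of \cite{ARS}, where the $\liminf$ is bounded below by $\log2/\log\frac{1+\sqrt5}2\approx1.44$ and its value is left as an open problem.
The proof also gives transience in hyperbolic spaces of all dimensions (Remark~\ref{rem:higher}), which is another problem posed there.

As in \cite{ARS}, Theorem~\ref{thm:flat} is proved in two steps.
The first shows that some balloons live for a time comparable to their distance from the origin.
This is an argument of Holroyd, Pemantle, Peres and Schramm \cite{HPPS}, who delete some points and insert another.
Holroyd and Soo \cite{HS} showed that deletion alone suffices for such purposes, and we take that route.
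The second step is the following dichotomy, which is the point process form of \cite[Theorem 4]{ARS}.

\begin{thm}\label{thm:dichotomy}
  Let $\Pi$ be any locally finite point process in $\R^d$ with marks $T_x\in[0,\infty)$, $x\in\Pi$.
  If the law of the marked process is translation invariant, then
  \[ \P\Big(0<\limsup_{x\in\Pi,\ |x|\to\infty}\frac{T_x}{|x|}<\infty\Big)=0. \]
\end{thm}

For $d=1$ this goes back to Tanny \cite{Tanny}, and O'Brien \cite{OBrien} gave a direct proof; we claim no novelty in that case.
The proof for general $d$ in \cite{ARS}, for which the authors thank Budzinski, passes to ergodic components, truncates the marks, and compares the densities of two unions of balls by the Vitali covering lemma.
Our proof computes one expectation.
It needs no covering lemma, maximal inequality or ergodic theorem.

In \cite{ARS}, transience on trees is deduced from a density bound for well-separated factors of i.i.d.
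That bound is proved by enumeration in random regular graphs, following Bollob\'as \cite{Bol}, and $\HH$ is then approximated by a tree.
We keep the reduction to a density bound, but prove the bound directly in $\Omega$.
The tool is a device of Cs\'oka, Harangi and Vir\'ag \cite{CHV}, who reveal the i.i.d.\ variables in a random order to turn expansion into an entropy inequality.
A close relative of our inequality, for spheres in trees, is due to Backhausz, Gerencs\'er and Harangi \cite{BGH}.
Bowen, Michelen and Perkins \cite{BMP} recently used annealed entropy to show that packings of $\HH$ by large discs which are Poisson factors have suboptimal density.

\section{Balloon lifetimes}\label{sec:life}

The material in this section is essentially known \cite{HM,HPPS,HS,ARS}; proofs are included to keep the note self-contained.
We use the Mecke formula \cite[Chapter 4]{LP}: for $k\ge1$ and measurable $f\ge0$,
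\begin{equation}\label{eq:mecke}
  \E\sum_{\substack{x_1,\dots,x_k\in\Pi\\ \text{distinct}}} f\big(x_1,\dots,x_k,\Pi\setminus\{x_1,\dots,x_k\}\big)
  =\lambda^k\int_{\Omega^k}\E f(x_1,\dots,x_k,\Pi)\,d\mu^k .
\end{equation}

The balloon process started from a set $U$ is described by the \textbf{lifetimes} $T_x\in(0,\infty]$ of its points.
Its rules say that balloons never overlap, and that they pop only in touching pairs:
\begin{enumerate}[label=(\alph*),nosep]
  \item $\rho(x,y)\ge2\min(T_x,T_y)$ for all distinct $x,y\in U$;
  \item if $T_x<\infty$, then $x$ has a \textbf{partner} $y\in U$ with $\rho(x,y)=2T_x=2T_y$.
\end{enumerate}
Call $U$ \textbf{generic} if it is locally finite, distinct pairs of its points are at distinct distances, and it has no \textbf{descending chain}, that is, no infinite sequence of distinct points with $\rho(x_n,x_{n+1})$ strictly decreasing.
Subsets of a generic set are generic.
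In a generic set the partner $m(x)$ is unique, and $m(m(x))=x$.
The first lemma just says that the process is well defined, with $\Pi_t=\{x\in\Pi:T_x>t\}$.

\begin{lemma}\label{lem:defined}
  Almost surely $\Pi$ is generic. On a generic set, (a) and (b) have exactly one solution.
\end{lemma}

\begin{proof}
  Spheres have measure zero, so distances are distinct by \eqref{eq:mecke}.
  Given $r$, the image of $\mu$ under $\rho(x,\cdot)$ has density at most some $C$ on $[0,r]$, uniformly in $x$.
  By \eqref{eq:mecke}, the expected number of tuples of distinct points $x_0,\dots,x_n\in\Pi$ with $x_0$ in a given ball $B$ and $r>\rho(x_0,x_1)>\dots>\rho(x_{n-1},x_n)$ is at most $\lambda\mu(B)(\lambda Cr)^n/n!$.
  This tends to $0$, which rules out descending chains.

  For existence, remove all pairs of mutually nearest points, give each removed point half the distance to the other as its lifetime, and repeat.
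  If two or more points were never removed, then following nearest neighbors among them would lead to a mutually nearest pair, as there are no descending chains.
  By local finiteness that pair would have been removed in some round.
  So at most one point remains, and we give it lifetime $\infty$.
  Now (b) is clear, and (a) holds because $2T_x\le\rho(x,y)$ whenever $y\ne x$ is present in the round that removes $x$.

  For uniqueness, let $T,T'$ be solutions with $T_x<T'_x$, and let $y$ be the $T$-partner of $x$.
  Rule (a) for $T'$ gives $T'_y\le T_y$.
  Equality would make $x$ the $T'$-partner of $y$ and force $T'_x=T_x$, so $T'_y<T_y$.
  Repeating from $y$ with the roles of $T$ and $T'$ exchanged, and so on, yields a descending chain.
\end{proof}

Put
\[ L:=\limsup_{x\in\Pi,\ |x|\to\infty}\frac{T_x}{|x|}. \]
If $L>0$, then $T_x\to\infty$ along any sequence realizing this $\limsup$.
Since $R_t\le|x|$ at time $t=T_x-1$, it follows that
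\begin{equation}\label{eq:RL}
  \liminf_{t\to\infty}\frac{R_t}{t}\le\frac1L .
\end{equation}

\begin{lemma}\label{lem:half}
  Almost surely all lifetimes are finite and $L\ge\frac12$.
\end{lemma}

\begin{proof}
  Let $\cN$ be the collection of generic sets having a point of infinite lifetime.
  By (a) there is at most one such point.
  Every ball has infinitely many disjoint images under isometries of $\Omega$, all equally likely to contain that point, so $\P(\Pi\in\cN)=0$.
  Applying \eqref{eq:mecke} to the indicator of $\cN$, we find that almost surely no set obtained from $\Pi$ by deleting finitely many points lies in $\cN$.

  Take any $z\in\Pi$ and let $F:=\{x\in\Pi\setminus\{z\}:\rho(x,z)\le2T_x\}$; note that $m(z)\in F$.
  The set $Q:=\Pi\setminus(F\cup m(F))$ is a union of pairs of partners, and $\rho(x,z)>2T_x$ for every $x\in Q$.
  Hence we solve (a) and (b) on $Q\cup\{z\}$ by keeping the lifetimes on $Q$ and giving $z$ lifetime $\infty$.
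  Thus $Q\cup\{z\}\in\cN$, so $F$ is infinite.
  As $2T_x\ge|x|-|z|$ on $F$, we get $L\ge\frac12$.
\end{proof}

\section{Flat balloons}

The idea behind Theorem~\ref{thm:dichotomy} is as follows.
Draw around each point a ball whose radius is a small multiple of its mark, and let $\tau(y)$ be the largest mark whose ball contains $y$.
If $0<L<\infty$, then at infinitely many scales a fixed fraction of the locations $y$ have $\tau(y)$ comparable to $|y|$.
But $\tau(y)$ has the law of $\tau(0)$, and a single number is comparable to only boundedly many scales.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
  Fix an integer $K\ge3$. It is enough to show that the event $\{2/K<L<K/2\}$ is null.
  Let $B_x$ be the open ball of radius $T_x/K$ around $x\in\Pi$, and define
  \[ \tau(y):=\sup\{T_x: y\in B_x\},\qquad A:=\{y\ne0:\ \tau(y)/K\le|y|\le K\tau(y)\}, \]
  where $\sup\emptyset=0$.
  Let $\nu$ be the measure $|y|^{-d}\,dy$, so that $\nu\{a\le|y|\le b\}=d\omega\log(b/a)$, with $\omega$ the volume of the unit ball.
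  Since $\tau(y)$ has the same law as $\tau(0)$, Fubini's theorem gives
  \[ \E\,\nu(A)=\E\,\nu\big\{y\neq 0:\ \tau(0)/K\le|y|\le K\tau(0)\big\}\le 2d\omega\log K \]
  (the annulus is empty if $\tau(0)$ is $0$ or $\infty$).
  So $\nu(A)<\infty$ almost surely, and it remains to check that $2/K<L<K/2$ implies $\nu(A)=\infty$.

  Since $L<K/2$, all but finitely many $x\in\Pi$ have $|x|>2T_x/K$.
  Choosing $t_0$ larger than the marks of the exceptions, we obtain
  \begin{equation}\label{eq:far}
    T_x/K\le|y| \qquad\text{whenever $T_x\ge t_0$ and $y\in B_x$}.
  \end{equation}
  Taking the supremum over $x$ shows that $\tau(y)/K\le|y|$ whenever $\tau(y)>t_0$.

  Since $L>2/K$, there are points $x$ with $|x|<KT_x/2$ and with $T_x>t_0$ arbitrarily large.
  For such an $x$, every $y\in B_x$ has $\tau(y)\ge T_x>t_0$ and $|y|\le KT_x\le K\tau(y)$.
  Therefore
  \[ B_x\subset A \qquad\text{and}\qquad \nu(B_x)\ge\frac{\omega(T_x/K)^d}{(KT_x)^d}=\omega K^{-2d}. \]
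  By \eqref{eq:far} these balls escape to infinity, so infinitely many of them are pairwise disjoint. Hence $\nu(A)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
  Mark the Poisson points by their lifetimes.
  By Lemma~\ref{lem:half} the marks are finite and $L>0$, so Theorem~\ref{thm:dichotomy} gives $L=\infty$ almost surely.
  Now apply \eqref{eq:RL}.
\end{proof}

\begin{remark}
  The statement in \cite{ARS} is that $\limsup X_n/|n|\in\{0,\infty\}$ almost surely for a stationary real field $(X_n)_{n\in\Z^d}$.
  To recover it, mark $n$ by $\max(X_n,0)$ and shift the lattice by an independent uniform point of $[0,1]^d$.
  The $\limsup$ is non-negative because $X_n/|n|\to0$ in probability.
\end{remark}

\section{Entropy of well-separated factors of i.i.d.}\label{sec:entropy}

From now on $\Omega$ is $\HH$ or $\cT_d$.
Rescaling space and time, which changes $\lambda$, we may assume that $\HH$ has curvature $-1$.
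In $\cT_d$ we take $o$ to be a vertex.

Fix a countable group $\Gamma$ of isometries and a compact set $D\ni o$ such that the \textbf{tiles} $\gamma D$, $\gamma\in\Gamma$, cover $\Omega$ and overlap only in null sets.
In $\HH$, take a right-angled pentagon and the group generated by the reflections in its sides.
In $\cT_d$, take the closed ball of radius $\frac12$ around $o$ and the automorphisms that preserve a proper coloring of the edges by $d$ colors.
Normalize $\mu$ so that $\mu(D)=1$, let $\delta\ge\operatorname{diam}D$ be an integer, and let $V(s)$ be the volume of the ball of radius $s$ around $o$.

Set $\kappa:=e$ for $\HH$ and $\kappa:=d-1$ for $\cT_d$. We need two geometric facts.
\begin{enumerate}[label=(G\arabic*)]
  \item For some $a>0$, we have $V(s)=a\kappa^s+O(1)$ along the positive integers.
    Indeed, $V(s)$ is proportional to $\cosh s-1$ in $\HH$ and to $(d-1)^s-1$ in $\cT_d$.
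  \item There is a map $\psi\colon\Omega\to\Omega$ with $\rho(v,\psi(v))=1$ for all $v$ and $\mu(\psi^{-1}E)=\kappa\mu(E)$ for all Borel $E$.
    In the upper half-plane, with area element $dx\,dy/y^2$, take $\psi(x,y)=(x,ey)$.
    In the tree, move each point one unit towards a fixed end.
\end{enumerate}

A process $X\in\{0,1\}^\Gamma$ is a \textbf{factor of i.i.d.}\ if $X_\gamma=\varphi\big((Y_{\gamma g})_{g\in\Gamma}\big)$ for an i.i.d.\ family $(Y_g)_{g\in\Gamma}$ and a measurable function $\varphi$.
Its \textbf{density} is $\alpha:=\P(X_\gamma=1)$.
It is \textbf{$r$-separated} if almost surely $\rho(\gamma o,\gamma'o)>r$ for all distinct $\gamma,\gamma'$ with $X_\gamma=X_{\gamma'}=1$.
Below, $C$ denotes constants depending only on $\Omega$ and the tiling.

\begin{prop}\label{prop:density}
  For $t\ge1$, every $2t$-separated factor of i.i.d.\ has density $\alpha\le Ct\kappa^{-2t}$.
\end{prop}

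We will show that the entropy of a factor in a ball is multiplied by at least $\kappa$ when the radius increases by one, which is almost exactly how the volume grows.
Separation makes the entropy a strictly concave function of the volume, and the two facts are compatible only for small $\alpha$.

Let $\Gamma(v,s):=\{\gamma\in\Gamma:\rho(v,\gamma o)\le s\}$. Then
\begin{equation}\label{eq:count}
  \int_D\#\Gamma(v,s)\,d\mu(v)=V(s),\qquad \#\Gamma(v,s)\le V(s+2\delta)\quad\text{for }v\in D.
\end{equation}
The integral equals $\sum_\gamma\mu\{v\in\gamma^{-1}D:|v|\le s\}$, which gives the identity.
The inequality holds because the tiles indexed by $\Gamma(v,s)$ lie within distance $s+2\delta$ of $o$.
Writing $H$ for Shannon entropy (with natural logarithms) and $X_S$ for the restriction of $X$ to $S\subset\Gamma$, define
\[ h(s):=\int_D H\big(X_{\Gamma(v,s)}\big)\,d\mu(v). \]

\begin{lemma}\label{lem:growth}
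  Every factor of i.i.d.\ satisfies $h(s+1)\ge\kappa h(s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
  We may assume that $\varphi$ depends on finitely many coordinates.
  Indeed, $\varphi$ is a limit in probability of $\{0,1\}$-valued functions of this kind, and $h(s)$ and $h(s+1)$ converge along the approximation because the sets in \eqref{eq:count} have bounded size.

  Following \cite{CHV}, order $\Gamma$ by i.i.d.\ uniform labels $(U_g)$ independent of $Y$.
  Let $\cF_g$ be generated by all the labels and by those $Y_{g'}$ with $U_{g'}<U_g$.
  For finite $S\subset\Gamma$, the information about $X_S$ gained on revealing $Y_g$ is
  \[ I(S,g):=H(X_S\mid\cF_g)-H(X_S\mid\cF_g,Y_g)\ge0. \]
  It has three properties.
  \begin{enumerate}[label=(\roman*),nosep]
    \item $I(\gamma S,\gamma g)=I(S,g)$, since the law of $(X,Y,U)$ is invariant under $\Gamma$.
    \item $I(S,g)\le I(S',g)$ for $S\subset S'$.
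      By the chain rule, the difference is $H(X_{S'}\mid\cF_g,X_S)-H(X_{S'}\mid\cF_g,X_S,Y_g)\ge0$.
    \item $\sum_gI(S,g)=H(X_S)$.
      To see this, fix the labels.
      The variable $X_S$ is a function of finitely many $Y_g$, and by independence all the others can be dropped from the conditioning.
      Their terms vanish, and the remaining terms telescope.
  \end{enumerate}
  Put $f_s(v):=I(\Gamma(v,s),\id)$.
  By (i), $I(\Gamma(v,s),g)=f_s(g^{-1}v)$, so (iii) gives
  \[ h(s)=\sum_{g\in\Gamma}\int_Df_s(g^{-1}v)\,d\mu(v)=\int_\Omega f_s\,d\mu. \]
  Since $\Gamma(v,s+1)\supset\Gamma(\psi(v),s)$, property (ii) gives $f_{s+1}\ge f_s\circ\psi$.
  Integrate over $\Omega$ and use (G2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
  We may assume that $\alpha>0$ and that $t$ is large. Put $\ell:=\log(e/\alpha)$.
  For $s\le t$, the process takes the value $1$ at most once on $S=\Gamma(v,s)$.
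  Hence $p:=\alpha\cdot\#S\le1$ and
  \[ H(X_S)=-p\log\alpha-(1-p)\log(1-p)=p\ell-\sum_{j\ge2}\frac{p^j}{j(j-1)}. \]
  The last sum lies between $p^2/2$ and $p^2$.
  Integrating over $v\in D$, and using \eqref{eq:count} and Jensen's inequality, we get
  \[ \alpha\ell V(s)-\alpha^2V(s+2\delta)^2\ \le\ h(s)\ \le\ \alpha\ell V(s)-\tfrac12\alpha^2V(s)^2 . \]
  Take $k:=4\delta+2$ and $s:=\lfloor t\rfloor-k$.
  Lemma~\ref{lem:growth} gives $h(s+k)\ge\kappa^kh(s)$, and therefore
  \begin{equation}\label{eq:key}
    \alpha\Big[\tfrac12V(s+k)^2-\kappa^kV(s+2\delta)^2\Big]\ \le\ \ell\Big[V(s+k)-\kappa^kV(s)\Big].
  \end{equation}
  By (G1), the right bracket is bounded, while the left one is asymptotic to $a^2(\frac12-\kappa^{-2})\kappa^{2\lfloor t\rfloor}$.
  As $\kappa\ge2$, this yields $\alpha\le C\ell\kappa^{-2t}$.
  Finally, either $\alpha\le\kappa^{-2t}$ or $\ell\le1+2t\log\kappa$, and in both cases the claim follows.
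\end{proof}

\section{Balloons in negative curvature}

\begin{proof}[Proof of Theorem~\ref{thm:curved}]
  Lemma~\ref{lem:half} and \eqref{eq:RL} give $\liminf R_t/t\le2$.

  For the lower bound, fix a large $t$ and let $X_\gamma$ indicate that the tile $\gamma D$ meets $\Pi_t$.
  This is a factor of the i.i.d.\ family $Y_\gamma:=D\cap\gamma^{-1}\Pi$.
  Almost surely each point of $\Pi$ lies in just one tile, and by (a) distinct points of $\Pi_t$ are more than $2t$ apart.
  So $X$ is $2(t-\delta)$-separated.
  At most $V(r+\delta)\le C\kappa^r$ tiles come within distance $r\ge0$ of $o$, so Proposition~\ref{prop:density} and a union bound give
  \[ \P(R_t\le r)\le Ct\kappa^{r-2t}. \]
  For $r=2t-3\log_\kappa t$ the right side is $Ct^{-2}$.
  By the Borel--Cantelli lemma, almost surely $R_t>2t-3\log_\kappa t$ for all large integers $t$.
  For real $t$ we use $R_t\ge R_{\lfloor t\rfloor}$ to conclude that $R_t\ge2t-O(\log t)$.
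\end{proof}

\begin{remark}\label{rem:higher}
  The same proof shows transience in the hyperbolic space $\HH^n$ for every $n\ge3$.
  Section~\ref{sec:life} is unchanged.
  A tiling exists because there are closed hyperbolic $n$-manifolds \cite{Borel}.
  Multiplying the height in the upper half-space by $e$ gives (G2) with $\kappa=e^{n-1}$.
  Since $V(s)$ is proportional to $\int_0^s\sinh^{n-1}u\,du$, the error term in (G1) becomes $O(se^{(n-3)s})$.
  The left bracket in \eqref{eq:key} has the same asymptotics as before, and the right one is $O(te^{(n-3)t})$.
  Hence $\alpha\le Ct^2e^{-(n+1)t}$, and the union bound gives
  \[ R_t\ge\frac{n+1}{n-1}\,t-O(\log t)\quad\text{almost surely}. \]
  In particular, all of Theorem~\ref{thm:curved} holds in $\HH^3$.
\end{remark}

\section{An open problem}

\begin{problem}
  In $\HH^n$ with $n\ge4$, the arguments above place $\liminf R_t/t$ between $\frac{n+1}{n-1}$ and $2$.
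  Is the upper bound the truth?
\end{problem}

\end{document}
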